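\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Aout}{A_{\mathrm{out}}}
\newcommand{\Ain}{A_{\mathrm{in}}}
\def\ilabel{\upshape({\roman*})}

\title{Spanning oriented trees in directed graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1995, Koml\'os, S\'ark\"ozy and Szemer\'edi showed that minimum degree $(1/2+o(1))n$ forces every spanning tree of bounded degree in an $n$-vertex graph. Mycroft and Naia asked whether minimum total degree $(1+o(1))n$ does the same for oriented trees in directed graphs. We show that it does not, and that the correct threshold is $(10/9+o(1))n$. The upper bound holds for trees whose maximum degree is a small power of $n$, while the lower bound comes from a tree with three leaves. For almost spanning trees of bounded degree, we show that $(1+o(1))n$ does suffice.
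\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spanning trees in directed graphs}
Our aim is to determine, asymptotically, the minimum degree that forces a directed graph to contain every spanning tree of bounded degree. For undirected graphs the answer is given by the following theorem, which confirmed a conjecture of Bollob\'as.

\begin{theorem}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{thm:kss}
Let $\eta>0$ and $\Delta\in\mathbb N$, and let $n$ be sufficiently large. Every $n$-vertex graph of minimum degree at least $(1/2+\eta)n$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}

Our \emph{digraphs} have no loops or parallel edges, but two vertices may be joined in both directions. The \emph{degree} of a vertex is the sum of its indegree and outdegree, and $\delta(G)$ and $\Delta(G)$ denote the minimum and maximum degree of a digraph $G$. The \emph{minimum semi-degree} $\delta^0(G)$ is the smallest indegree or outdegree that occurs in $G$. An \emph{oriented tree} is a tree in which each edge has been given one direction. Theorem~\ref{thm:kss} has a semi-degree analogue.

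\begin{theorem}[Mycroft and Naia~\cite{MN}]\label{thm:mn}
Let $\eta>0$ and $\Delta\in\mathbb N$, and let $n$ be sufficiently large. Every $n$-vertex digraph $G$ with $\delta^0(G)\geq(1/2+\eta)n$ contains every $n$-vertex oriented tree $T$ with $\Delta(T)\leq\Delta$.
\end{theorem}

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS2} extended Theorem~\ref{thm:kss} to trees of maximum degree $cn/\log n$, and Kathapurkar and Montgomery~\cite{KM} did the same for Theorem~\ref{thm:mn}. Recently, Ara\'ujo, Santos and Stein~\cite{ASS} found all spanning oriented trees of bounded degree in robust outexpanders of linear semi-degree, and deduced the semi-degree threshold for oriented graphs.

Mycroft and Naia asked whether the semi-degree in Theorem~\ref{thm:mn} can be replaced by half the minimum degree; see the survey of Stein~\cite{Stein}.

\begin{problem}[Mycroft and Naia]\label{prob:mn}
Does Theorem~\ref{thm:mn} remain true if one assumes only that $\delta(G)\geq(1+\eta)n$?
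\end{problem}

Several results point towards a positive answer. Ghouila-Houri~\cite{GH} showed that $\delta(G)\geq n-1$ forces a directed Hamilton path. DeBiasio and Treglown~\cite{DT} showed that $\delta(G)\geq(1+o(1))n$ forces a Hamilton path of any orientation, which is the case $\Delta=2$ of Problem~\ref{prob:mn}. Molla and Treglown~\cite{MT} proved that the same condition forces a $T$-factor for every fixed oriented tree $T$ whose order divides $n$. For general spanning trees, the best bound of which we are aware is $\delta(G)\geq(3/2+o(1))n$, which follows from Theorem~\ref{thm:mn}.

We answer Problem~\ref{prob:mn} in the negative for every $\Delta\geq3$, and we find the correct threshold.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there are $c>0$ and $n_0\in\mathbb N$ with the following property. If $G$ is a digraph on $n\geq n_0$ vertices with
$$\delta(G)\geq\left(\frac{10}{9}+\eta\right)n,$$
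then $G$ contains every $n$-vertex oriented tree $T$ with $\Delta(T)\leq n^c$.
\end{theorem}

The constant $10/9$ cannot be lowered, even for subdivisions of $K_{1,3}$.

\begin{proposition}\label{prop:lower}
For every $n\geq9$ there are an $n$-vertex digraph $G$ with $\delta(G)=10\lfloor n/9\rfloor-2$ and an $n$-vertex oriented tree $T$ with three leaves such that $G$ does not contain $T$.
\end{proposition}

\begin{proof}
Let $q:=\lfloor n/9\rfloor$ and take disjoint sets $A$, $B$, $M$ of sizes $2q$, $4q$ and $n-6q\geq 3q$. Let $G$ have all edges in both directions inside $B$, inside $M$, and between $A$ and $M$, together with all edges from $A$ to $B$. The vertices of $B$ have degree $10q-2$, those of $M$ have degree at least $10q-2$, and those of $A$ have degree at least $10q$.

Let $T$ consist of a directed path $P$ on $n-4q-1$ vertices that ends at a vertex $x$, and two directed paths that start at $x$ and have $2q$ and $2q+1$ further vertices. Suppose that $T$ embeds into $G$, and let $U$ be the set of vertices mapped to $A\cup M$. No edge of $G$ leaves $B$, so $U$ is closed under taking in-neighbors in $T$. As $|U|=|P|+1$, it follows that $U=V(P)\cup\{y\}$ for an out-neighbor $y$ of $x$. Both $x$ and $y$ have an out-neighbor outside $U$, so both are mapped to $A$. This is impossible, since $A$ is independent.
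\end{proof}

The proof of Theorem~\ref{thm:main} rests on the key idea of DeBiasio and Treglown~\cite{DT}. They showed that when $\delta(G)\geq(1+o(1))n$, a sparse cut is the only obstacle to robust expansion. Consequently $G$ splits into boundedly many robust outexpanders, which can be ordered so that almost all edges between them point forwards. (For tournaments, a partition of this kind was used earlier by K\"uhn, Mycroft and Osthus~\cite{KMO}.) Proposition~\ref{prop:lower} shows that the difficulty for trees lies in passing from one expander to the next. Our main new ingredient, Proposition~\ref{prop:bridge}, says that above $10n/9$ consecutive expanders are joined by a structure that we call a bridge. We then cut $T$ into parts of exactly the right sizes, in such a way that each cut fits onto a bridge.

\subsection{Almost spanning trees}
The example in Proposition~\ref{prop:lower} depends on the exact sizes of its classes. If a few vertices may be left uncovered, then the bound proposed by Mycroft and Naia is enough.

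\begin{theorem}\label{thm:almost}
Let $\eta>0$ and $\Delta\in\mathbb N$, and let $n$ be sufficiently large. Every $n$-vertex digraph $G$ with $\delta(G)\geq(1+\eta)n$ contains every oriented tree $T$ on at most $(1-\eta)n$ vertices with $\Delta(T)\leq\Delta$.
\end{theorem}

Two disjoint complete digraphs of equal order show that this degree condition is asymptotically tight when $\eta$ is small.

\subsection*{Organization of the paper}
Bridges are constructed in Section~\ref{sec:bridge}. Section~\ref{sec:embed} contains our embedding result and the proof of Theorem~\ref{thm:main}. Some open problems are collected in Section~\ref{sec:conc}, and Theorem~\ref{thm:almost} is proved in the appendix.

\subsection*{Notation}
Let $G$ be a digraph, and write $|G|$ for its order. An edge from $x$ to $y$ is denoted by $xy$, and $x,y$ form a \emph{double edge} if $xy,yx\in E(G)$. We write $N^+_G(x)$ and $N^-_G(x)$ for the out- and in-neighborhood of $x$. For $\sigma\in\{+,-\}$ and $Y\subseteq V(G)$, let $N^\sigma_G(x,Y):=N_G^\sigma(x)\cap Y$ and $d_G^\sigma(x,Y):=|N^\sigma_G(x,Y)|$. The number of edges from $X$ to $Y$ is $e_G^+(X,Y)$. We drop the subscript when $G$ is clear. We often use the fact that $\delta(G)\geq(1+\eta)|G|$ implies $\delta^0(G)\geq\eta|G|$.

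A \emph{source} is a vertex without in-neighbors, and a \emph{sink} is a vertex without out-neighbors. A \emph{homomorphism} between digraphs sends edges to edges and preserves their directions. An \emph{embedding} is an injective homomorphism. In a rooted oriented tree, the terms distance, depth, parent, child and ancestor refer to the underlying rooted tree.

We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$. Longer hierarchies are read from the right.

\section{Bridges between robust expanders}\label{sec:bridge}

Robust expansion was introduced by K\"uhn, Osthus and Treglown~\cite{KOT}. For an $n$-vertex digraph $G$ and $S\subseteq V(G)$, let $RN^+_\nu(S)$ be the set of vertices with at least $\nu n$ in-neighbors in $S$. Then $G$ is a \emph{robust $(\nu,\tau)$-outexpander} if $|RN_\nu^+(S)|\geq|S|+\nu n$ whenever $\tau n\leq|S|\leq(1-\tau)n$. An \emph{$\alpha$-sparse cut} is a partition $(X,Y)$ of $V(G)$ into non-empty sets with $e^+(X,Y)\leq\alpha|X||Y|$.

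We need two results from~\cite{DT}, namely Lemma~2.2 and Proposition~2.1 there. We state the second in a slightly weaker form, with the classes in the opposite order.

\begin{lemma}[DeBiasio and Treglown~\cite{DT}]\label{lem:sparse}
Let $0<\nu,\tau,\alpha,\eta<1$ with $\tau<1/2$ and $\nu\leq\alpha\tau\eta/4$. Every digraph $G$ with $\delta(G)\geq(1+\eta)|G|$ and no $\alpha$-sparse cut is a robust $(\nu,\tau)$-outexpander.
\end{lemma}

\begin{proposition}[DeBiasio and Treglown~\cite{DT}]\label{prop:DT}
Let $k\in\mathbb N$, let $\eta:=1/(k+1)$ and let $0<1/n\ll\nu\ll\tau\ll\alpha\ll\zeta\ll1/k$. Every $n$-vertex digraph $G$ with $\delta(G)\geq(1+\eta+\zeta)n$ has a vertex partition $V_1,\dots,V_t$ with $t\leq k$ such that:
\begin{enumerate}[label=\ilabel]
\item for each $i$ we have $|V_i|\geq\eta n$, and $G[V_i]$ is a robust $(\nu,\tau)$-outexpander with $\delta(G[V_i])\geq(1+\eta)|V_i|$;
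\item $e^+(V_i,V_j)>\eta^2n^2$ whenever $i<j$;
\item at most $\alpha n^2$ edges are \emph{backward}, that is, go from $V_j$ to $V_i$ for some $i<j$.
\end{enumerate}
\end{proposition}

For vertex sets $X,Y$ and $q>0$, write $X\Rightarrow_qY$ if every vertex of $X$ has at least $q$ out-neighbors in $Y$ and every vertex of $Y$ has at least $q$ in-neighbors in $X$. Let $I$ and $J$ be disjoint non-empty vertex sets. A \emph{$q$-bridge of width $h$ from $I$ to $J$} is a sequence $(X_j)_{j\in\mathbb Z}$ of sets, not necessarily disjoint, such that:
\begin{itemize}
\item[(B1)] $X_j\subseteq I$ for $j\leq0$, and $X_j\subseteq J$ for $j\geq1$;
\item[(B2)] $X_j=I$ for $j\leq-h$, and $X_j=J$ for $j\geq h+1$;
\item[(B3)] $X_j\Rightarrow_qX_{j+1}$ and $X_j\Rightarrow_qX_{j+2}$ for all $j$.
\end{itemize}
By (B2) and (B3), every $X_j$ has at least $q$ vertices. The goal of this section is the following result.

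\begin{proposition}\label{prop:bridge}
Let $0<1/n\ll\rho\ll\nu\ll\tau\ll\alpha\ll\zeta\ll1$. Let $G$ be an $n$-vertex digraph with $\delta(G)\geq(10/9+\zeta)n$, and let $V_1,\dots,V_t$ be given by Proposition~\ref{prop:DT} with $k=8$. Then for each $i\in[t-1]$ there is a $\rho n$-bridge of width $6$ from $V_i$ to $V_{i+1}$.
\end{proposition}

We first prove a version for $1$-bridges. This is where the constant $10/9$ arises.

\begin{lemma}\label{lem:bridge}
Let $R$ be a digraph with $\delta(R)>10|R|/9$, and let $(I,J)$ be a partition of $V(R)$ into non-empty sets with no edge from $J$ to $I$. Then there is a $1$-bridge of width $4$ from $I$ to $J$.
\end{lemma}

\begin{proof}
We write $\Rightarrow$ for $\Rightarrow_1$. We measure all sizes and degrees in units of $|R|/9$, so that $|R|=9$ and $\delta(R)>10$. The statement is preserved if we reverse all edges, exchange $I$ and $J$, and replace $j$ by $1-j$. So we may assume that $x:=|I|\geq9/2$.

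Every vertex lies in a double edge, and every double edge lies inside $I$ or inside $J$. Hence $I\Rightarrow I$ and $J\Rightarrow J$. Let $A$ be the set of vertices of $I$ with an out-neighbor in $J$, and let $M:=I\setminus A$. Every $b\in J$ satisfies
\begin{equation}\label{eq:b}
d^-(b,A)>10-2(9-x)=2x-8>0.
\end{equation}
In particular, $|M|<8-x$. If $M=\emptyset$, then $I\Rightarrow J$ and the sequence $\dots,I,I,J,J,\dots$ is a bridge. So suppose that $M\neq\emptyset$. All edges at a vertex of $M$ lie inside $I$. Therefore $x>5$, and
\begin{equation}\label{eq:M}
d^+(v,I),\ d^-(v,I)>10-x\quad\text{for all }v\in M.
\end{equation}

Let $\Aout$ be the set of vertices of $A$ with an out-neighbor in $A$, and let $\Ain$ be the set of vertices of $A$ with an in-neighbor in $A$. Let $S$ consist of $M$ and all vertices of $A$ with an out-neighbor in $\Aout$. We claim that
$$\dots,\ I,\ I,\ S,\ S,\ \Aout,\ \Ain,\ J,\ J,\ \dots$$
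is a bridge, where $X_0=\Ain$. Clearly $\Aout\Rightarrow\Ain$. The remaining relations in (B3) follow from the next three statements.

\smallskip
\emph{(a) Every $b\in J$ has in-neighbors in both $\Aout$ and $\Ain$.} It is enough to show that $N^-(b,A)$ spans an edge. If it does not, then by \eqref{eq:b} each of its vertices has degree less than $2(x-(2x-8))+(9-x)=25-3x<10$, a contradiction.

\smallskip
\emph{(b) Every $v\in S$ has out-neighbors in both $\Aout$ and $\Ain$.} If $v\in A$, then its out-neighbor in $\Aout$ also lies in $\Ain$. If $v\in M$, then by \eqref{eq:M} it is enough to show that $|\Aout|,|\Ain|\geq2x-10$. If $\Ain=A$, then the bound on $|\Ain|$ follows from \eqref{eq:b}. Otherwise, a vertex of $A\setminus\Ain$ has all its in-neighbors in $M$ and all its out-neighbors in $M\cup\Ain\cup J$. Thus
$$|\Ain|>10-2|M|-(9-x)>3x-15>2x-10.$$
The same argument applies to $\Aout$, since a vertex of $A\setminus\Aout$ has all its out-neighbors in $M\cup J$ and all its in-neighbors in $M\cup\Aout$.

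\smallskip
\emph{(c) Every $v\in I$ has an in-neighbor and an out-neighbor in $S$.} Note that both ends of a double edge inside $A$ belong to $S$. So if $v\in A$, then any vertex that forms a double edge with $v$ lies in $S$.

Now let $v\in M$. The set $I\setminus S$ is the union of the two independent sets $A\setminus\Aout$ and $\Aout\setminus S$. Let $N$ be one of these sets and suppose that $a\in N$. Since $a$ lies in no double edge inside $A$, its degree is at most
$$2|M|+(|A|-|N|)+|J|=9+|M|-|N|.$$
Hence $|N|<|M|-1<7-x$. So either $S=I$ or $|I\setminus S|<14-2x<10-x$. In both cases \eqref{eq:M} gives the required neighbors.
\end{proof}

To obtain linear degrees we apply Lemma~\ref{lem:bridge} to a reduced digraph. An ordered pair $(X,Y)$ of disjoint sets has \emph{density} $e^+(X,Y)/(|X||Y|)$. It is \emph{$\eps$-regular} if its density differs by less than $\eps$ from that of $(X',Y')$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|>\eps|X|$ and $|Y'|>\eps|Y|$. We use the standard degree form of the regularity lemma for digraphs, started from a given bipartition.

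\begin{lemma}[Alon and Shapira~\cite{AS}]\label{lem:reg}
Let $0<1/N\ll1/r_0\ll\eps$ and $d\in[0,1]$. Let $H$ be an $N$-vertex digraph with a given bipartition of its vertex set. Then there are a spanning subdigraph $H'$ of $H$ and a partition $W_0,W_1,\dots,W_r$ of $V(H)$ with $r\leq r_0$ and $|W_0|\leq\eps N$ such that:
\begin{itemize}
\item the \emph{clusters} $W_1,\dots,W_r$ have equal size, and each is independent in $H'$ and lies in one side of the bipartition;
\item in passing from $H$ to $H'$, each indegree and outdegree drops by at most $(d+\eps)N$;
\item every ordered pair of distinct clusters is $\eps$-regular in $H'$, with density $0$ or at least $d$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
Choose constants with $\rho\ll1/r_0\ll\eps\ll d\ll\zeta$. Let $Z$ be the set of vertices that lie in more than $\sqrt\alpha n$ backward edges, so $|Z|\leq2\sqrt\alpha n$. Obtain $H$ from $G[(V_i\cup V_{i+1})\setminus Z]$ by deleting all backward edges. Two vertices in different classes are joined by at most one edge that is not backward. Hence
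$$\delta(H)\geq(10/9+\zeta)n-\sqrt\alpha n-(n-|V_i\cup V_{i+1}|)-2|Z|\geq(10/9+\zeta/2)|H|.$$
Apply Lemma~\ref{lem:reg} to $H$ with the bipartition $(V_i\setminus Z,V_{i+1}\setminus Z)$, and let $w$ be the size of the clusters. Let $R$ be the digraph on the clusters whose edges are the ordered pairs of density at least $d$ in $H'$. Then
$$\delta(R)\geq(10/9+\zeta/2-2d-4\eps)|R|>10|R|/9.$$
Let $I$ and $J$ be the sets of clusters in $V_i$ and $V_{i+1}$, respectively, and let $(\mathcal X_j)$ be the bridge in $R$ given by Lemma~\ref{lem:bridge}.

Consider all triples $(W,j,j')$ with $-5\leq j,j'\leq6$, $1\leq|j-j'|\leq2$ and $W\in\mathcal X_j$. For each of them, fix a cluster $W'\in\mathcal X_{j'}\cap N_R^\sigma(W)$, where $\sigma$ is the sign of $j'-j$. Start with $W^{(j)}:=W$ for each $j$ and each $W\in\mathcal X_j$. As long as there are a triple $(W,j,j')$ and a vertex $v\in W^{(j)}$ with $d_{H'}^\sigma(v,W'^{(j')})<dw/4$, delete $v$ from $W^{(j)}$ and charge it to that triple.

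No triple is charged more than $\eps w$ times. Indeed, consider the first moment at which this happens. Each set is involved in at most four triples as $W^{(j)}$, so the current set $W'^{(j')}$ has at least $(1-4\eps)w$ vertices. The density between the charged vertices and this set is less than $d/2$, which contradicts regularity.

When the deletions stop, put $X_j:=\bigcup_{W\in\mathcal X_j}W^{(j)}$ for $-5\leq j\leq6$. Put $X_j:=V_i$ for $j\leq-6$ and $X_j:=V_{i+1}$ for $j\geq7$. Then (B1) and (B2) hold. As $dw/4\geq\rho n$, so does (B3) when both indices lie between $-5$ and $6$. In every other instance of (B3), the two sets lie in the same class, and each omits at most $(2\sqrt\alpha+5\eps)n$ of its vertices. These instances hold because each class induces a digraph of minimum semi-degree at least $n/81$.
\end{proof}

\section{Embedding the tree}\label{sec:embed}

The next result embeds a tree that has been divided among the expanders. A small proportion of its vertices may be confined to prescribed sets.

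\begin{proposition}\label{prop:embed}
Let $0<1/n\ll c\ll\beta\ll1/L\ll\rho\ll\nu\ll\tau\ll\eta\leq1/9$. Let $G$ be an $n$-vertex digraph with a vertex partition $V_1,\dots,V_t$ that satisfies Proposition~\ref{prop:DT}(i). Let $T$ be a rooted oriented tree with $\Delta(T)\leq n^c$ and a vertex partition $U_1,\dots,U_t$, where $|V_i|/2\leq|U_i|\leq|V_i|$. For each $i\in[t]$ and $x\in U_i$ let $\Lambda(x)\subseteq V_i$, and call $x$ \emph{special} if $\Lambda(x)\neq V_i$ or $x$ has a neighbor outside $U_i$. Suppose that:
\begin{enumerate}[label=\ilabel]
\item the root $r$ satisfies $|\Lambda(r)|\geq\rho n$;
\item if $y\in N^\sigma_T(x)$ is a child of $x$, then $d_G^\sigma(u,\Lambda(y))\geq\rho n$ for every $u\in\Lambda(x)$;
\item at most $\beta n$ vertices of $T$ are within distance $L$ of a special vertex.
\end{enumerate}
Then $G$ contains $T$.
\end{proposition}

To divide the tree we use a randomly stretched height function. The \emph{levels} of a function $\Phi:V(T)\to\mathbb Z$ are the sets $\Phi^{-1}(j)$.

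\begin{lemma}\label{lem:levels}
Let $0<1/n\ll c\ll\beta<1$ and let $T$ be an $n$-vertex oriented tree with $\Delta(T)\leq n^c$. Then there is a function $\Phi:V(T)\to\mathbb Z$ such that $\Phi(y)-\Phi(x)\in\{2,3\}$ for all $xy\in E(T)$, and every level has at most $\beta n$ vertices.
\end{lemma}

\begin{proof}
Choose the differences along the edges independently and uniformly from $\{2,3\}$. Since $T$ is a tree, this defines $\Phi$ up to translation. If $x$ and $y$ are at distance $d\geq1$, then $\Phi(x)-\Phi(y)$ is a translate of a binomial variable $\mathrm{Bin}(d,1/2)$. So it vanishes with probability at most $d^{-1/2}$. Let $h:=\lceil4/\beta^4\rceil$. At most $hn^{1+ch}$ ordered pairs are at distance less than $h$. Therefore
$$\mathbb E\sum_j|\Phi^{-1}(j)|^2\leq h^{-1/2}n^2+hn^{1+ch}\leq\beta^2n^2,$$
and some outcome is as required.
\end{proof}

We can now deduce our main theorem from Propositions~\ref{prop:bridge} and~\ref{prop:embed}.

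\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose constants with
$$0<1/n_0\ll c\ll\beta'\ll\beta\ll1/L\ll\rho\ll\nu\ll\tau\ll\alpha\ll\zeta\ll\eta,1/9.$$
Let $V_1,\dots,V_t$ be given by Proposition~\ref{prop:DT} with $k=8$. For $i\in[t-1]$, let $(X^i_j)_{j\in\mathbb Z}$ be the bridge from $V_i$ to $V_{i+1}$ given by Proposition~\ref{prop:bridge}. Apply Lemma~\ref{lem:levels} with $\beta'$ to obtain $\Phi$. List the vertices of $T$ in non-decreasing order of $\Phi$, and cut this list into consecutive intervals $U_1,\dots,U_t$ with $|U_i|=|V_i|$.

For $i\in[t-1]$, let $\theta_i$ be the largest value of $\Phi$ on $U_i$, and define
$$z_i(x):=\begin{cases}-\lfloor(\theta_i-\Phi(x))/2\rfloor&\text{if }x\in U_1\cup\dots\cup U_i,\\ 1+\lfloor(\Phi(x)-\theta_i)/2\rfloor&\text{otherwise.}\end{cases}$$
Thus $z_i(x)\leq0$ in the first case and $z_i(x)\geq1$ in the second. We claim that
\begin{equation}\label{eq:z}
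z_i(y)-z_i(x)\in\{1,2\}\quad\text{for all }xy\in E(T).
\end{equation}
This is clear if $x$ and $y$ fall under the same case. Otherwise $x$ falls under the first, and $a:=\theta_i-\Phi(x)$ and $b:=\Phi(y)-\theta_i$ are non-negative with $a+b\leq3$. Then $z_i(y)-z_i(x)=1+\lfloor a/2\rfloor+\lfloor b/2\rfloor\in\{1,2\}$.

Let $S_i:=\{x:|\Phi(x)-\theta_i|\leq20\}$. Each $S_i$ is an interval of at most $41\beta'n$ vertices of the list, whereas each $U_j$ has at least $n/9$ vertices. So the sets $S_i$ are disjoint and $S_i\subseteq U_i\cup U_{i+1}$. Put $\Lambda(x):=X^i_{z_i(x)}$ for $x\in S_i$. For every other $x\in U_j$ put $\Lambda(x):=V_j$. By (B1), we have $\Lambda(x)\subseteq V_j$ whenever $x\in U_j$.

Root $T$ arbitrarily. Condition (i) of Proposition~\ref{prop:embed} is clear. By (B2), every special vertex $x$ satisfies $|\Phi(x)-\theta_i|\leq11$ for some $i$. So every edge with a special end lies inside some $S_i$, and (ii) holds for it by \eqref{eq:z} and (B3). For the other edges, (ii) holds because $\delta^0(G[V_j])\geq n/81$. Finally, at most $t(6L+23)\beta'n\leq\beta n$ vertices are within distance $L$ of a special vertex. Proposition~\ref{prop:embed}, with $1/9$ in place of $\eta$, now shows that $G$ contains $T$.
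\end{proof}

It remains to prove Proposition~\ref{prop:embed}. We embed most of $T$ in small pieces, using a branching random walk driven by a doubly stochastic matrix. This device goes back to Cuckler and Kahn~\cite{CK}, and Joos and Schrodt~\cite{JS} applied it to oriented trees. Random walks are also used to allocate trees in~\cite{ASS,KMO,MN}. The last few vertices are absorbed by local switches, as in the work of Kathapurkar and Montgomery~\cite{KM}. In our setting several switches may be needed for each vertex.

We need three lemmas. The first is a routine property of robust expanders.

\begin{lemma}\label{lem:grow}
Let $0<\xi\ll\rho\leq\nu\leq\tau\ll\eta<1$ and $\ell:=\lceil2/\nu\rceil+2$. Let $H$ be an $m$-vertex robust $(\nu,\tau)$-outexpander with $\delta^0(H)\geq\eta m$. For $S\subseteq V(H)$ and $\sigma\in\{+,-\}$, define
$$\Gamma^\sigma(S):=\{v\in V(H):d_H^\sigma(v,S)\geq\xi m\}.$$
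If $|S|\geq\rho m$, then $|\Gamma^\sigma(S)|\geq\eta m/2$, and every composition of at least $\ell$ of the maps $\Gamma^+,\Gamma^-$ sends $S$ to $V(H)$.
\end{lemma}

\begin{proof}
Counting edges gives $\eta m|S|\leq|\Gamma^\sigma(S)||S|+\xi m^2$, which proves the first statement. If $|S|\geq(1-\tau)m$, then $\Gamma^\sigma(S)=V(H)$. So it suffices to show that
$$|\Gamma^\sigma(S)|\geq\min\{|S|+\nu m/2,\ (1-\tau)m\}\quad\text{whenever }\eta m/2\leq|S|\leq(1-\tau)m.$$
For $\sigma=-$ this holds because $\Gamma^-(S)\supseteq RN_\nu^+(S)$. For $\sigma=+$, let $Z:=V(H)\setminus\Gamma^+(S)$. We have $|Z|\leq(1-\tau)m$, and we may assume that $|Z|\geq\tau m$. Since $e^+(Z,S)\leq\xi m^2$, at most $\xi m/\nu\leq\nu m/2$ vertices of $S$ lie in $RN^+_\nu(Z)$. Hence $|Z|+\nu m\leq|RN_\nu^+(Z)|\leq m-|S|+\nu m/2$, as required.
\end{proof}

Call a digraph $H$ \emph{$(\xi,\ell)$-connected} if for all $u,v\in V(H)$ and all signs $\sigma_1,\dots,\sigma_{\ell+1}$ there are at least $(\xi|H|)^\ell$ sequences $u=u_0,u_1,\dots,u_{\ell+1}=v$ with $u_j\in N^{\sigma_j}(u_{j-1})$ for all $j\in[\ell+1]$. The next lemma combines Lemma~\ref{lem:sparse} with a standard flow argument (compare~\cite{KO}).

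\begin{lemma}\label{lem:matrix}
Let $0<\lambda\ll\xi,1/\ell,\eta<1$, and let $H$ be a $(\xi,\ell)$-connected digraph on $w$ vertices with $\delta(H)\geq(1+\eta)w$. Then there is a doubly stochastic matrix $P$ indexed by $V(H)$ with $\lambda/w\leq P(u,v)\leq1/(\lambda w)$ if $uv\in E(H)$, and $P(u,v)=0$ otherwise. Moreover, $e^+(N^-(v),N^+(v))\geq\lambda\eta w^2$ for every $v\in V(H)$.
\end{lemma}

\begin{proof}
For any partition $(X,Y)$ of $V(H)$ there are at least $|X||Y|(\xi w)^\ell$ directed walks of length $\ell+1$ from $X$ to $Y$. Each uses an edge from $X$ to $Y$, and an edge lies in at most $(\ell+1)w^\ell$ of them. Thus $e^+(X,Y)\geq\xi^\ell|X||Y|/(\ell+1)$. By Lemma~\ref{lem:sparse}, $H$ is a robust $(\nu,\tau)$-outexpander with $\nu:=2\lambda$ and $\tau:=\eta/2$.

First give every edge weight $\nu/w$. The row sum at $u$ and the column sum at $v$ then fall short of $1$ by amounts $a_u,b_v\in[1-\nu,1]$, where $\sum_u a_u=\sum_v b_v$. We wish to make up these amounts by adding at most $1/(\nu w)$ to each edge. By the max-flow min-cut theorem, this is possible if every $S\subseteq V(H)$ satisfies
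\begin{equation}\label{eq:flow}
\sum_{u\in S}a_u\leq\sum_{v\in V(H)}\min\left\{b_v,\frac{d^-(v,S)}{\nu w}\right\}.
\end{equation}
If $|S|<\tau w$, then each minimum is at least $(1-\nu)d^-(v,S)/(\tau w)$, so the right-hand side is at least $(1-\nu)\eta|S|/\tau\geq|S|$. If $\tau w\leq|S|\leq(1-\tau)w$, then the right-hand side is at least $(1-\nu)|RN_\nu^+(S)|\geq|S|$. If $|S|>(1-\tau)w$, then each minimum equals $b_v$. So \eqref{eq:flow} holds in all cases, and $P$ exists.

Since $P$ is doubly stochastic, the edges from $N^-(v)$ to $N^+(v)$ have total weight at least $|N^-(v)|+|N^+(v)|-w\geq\eta w$. This gives the last statement.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $0<1/w\ll1/L\ll\eps\ll\lambda\ll\xi,1/\ell,\eta<1$, and let $H$ be as in Lemma~\ref{lem:matrix}. Let $K$ be a rooted oriented tree with $|K|\leq w^{2/5}$, and let $v_0\in V(H)$. Then there is a random embedding $f$ of $K$ into $H$ that maps the root to $v_0$ and has the following properties.
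\begin{enumerate}[label=\ilabel]
\item If $x$ has depth at least $L-1$ and $D\subseteq V(H)$, then $\big|\mathbb P(f(x)\in D)-|D|/w\big|\leq\eps$.
\item If $Q$ is a subtree whose vertices all have depth at least $L-1$, and $\mathcal H$ is a set of homomorphisms from $Q$ to $H$, then $\mathbb P(f|_Q\in\mathcal H)\geq(\lambda/w)^{|Q|}|\mathcal H|-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be given by Lemma~\ref{lem:matrix}. Define a random homomorphism $g$ as follows. Map the root to $v_0$. If $x$ has been mapped to $u$, then map each child $y$ of $x$ independently, according to $P(u,\cdot)$ if $xy\in E(K)$ and according to $P(\cdot,u)$ if $yx\in E(K)$.

Any product of $\ell+1$ matrices, each equal to $P$ or its transpose, is doubly stochastic and has all entries at least $\xi^\ell\lambda^{\ell+1}/w$. It therefore shrinks the total variation distance to the uniform distribution by a factor of at most $1-\xi^\ell\lambda^{\ell+1}$. So if $x$ has depth at least $L-1$, then $g(x)$ is within $\eps/2$ of uniform. Given the image of the vertex of $Q$ nearest the root, each extension to a homomorphism of $Q$ has probability at least $(\lambda/w)^{|Q|-1}$. Hence $g$ satisfies (i) and (ii) with $\eps/2$ in place of $\eps$.

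Expose the images one at a time, parents before children. Each coincides with a given earlier image with probability at most $1/(\lambda w)$. So $g$ fails to be injective with probability at most $w^{4/5}/(\lambda w)\leq\eps/2$. Let $f$ be $g$ conditioned on being injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Let $\ell:=\lceil2/\nu\rceil+2$ and $s:=\ell+5$, and choose further constants with
$$1/L\ll\eps\ll\gamma\ll\kappa\ll\mu\ll\lambda\ll\xi\ll\rho.$$
Whenever a class $V_i$ is under discussion, we write $m:=|V_i|\geq\eta n$, and $\Gamma^+,\Gamma^-$ denote the maps of Lemma~\ref{lem:grow} in $G[V_i]$.

\smallskip
\noindent\textbf{Step 1: Cutting $T$ into pieces.}
We mark some vertices of $T$ as \emph{tops}. The \emph{pieces} are the components that remain when we delete the edge between each top and its parent, and each piece is rooted at its top. First mark the root, the special vertices and the children of the special vertices. Then, as long as some piece has more than $n^{1/3}$ vertices, take a deepest vertex whose subtree within that piece has more than $n^{1/3}$ vertices, and mark its children.Each round moves more than $n^{1/3}-1$ vertices into pieces that are never cut again. So there are at most $2n^{2/3}$ rounds, and in the end every piece has at most $n^{1/3}$ vertices. Each special vertex forms a piece by itself, so every piece lies in a single set $U_i$.

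Call a vertex \emph{good} if it is at distance at least $L$ from every top, and \emph{bad} otherwise. A good vertex and its neighbors lie in one piece, at depth at least $L-1$. By (iii), the number of bad vertices is at most
$$\beta n+(1+2n^{2/3+c})Ln^{cL}\leq2\beta n.$$

Order the pieces so that each comes after the piece containing the parent of its top. A piece in $U_i$ is \emph{early} if the preceding pieces contain fewer than $\mu m$ vertices of $U_i$. It is \emph{late} if they contain more than $(1-\gamma)m$. The early pieces in $U_i$ have between $\mu m$ and $2\mu m$ vertices in total, and the late pieces have fewer than $\gamma m$.

\smallskip
\noindent\textbf{Step 2: Targets and typical sets.}
Fix $i\in[t]$. A \emph{target} in $V_i$ is a set of at least $\rho m$ vertices of the form $\Lambda(y)$ or $N_G^\sigma(u,\Lambda(y))$, where $y\in U_i$ and $u\in V(G)$. In particular, $N^\sigma_G(u,V_i)$ is a target for every $u\in V_i$. Let $\mathcal C_i$ consist of the targets and their images under compositions of at most $\ell$ of the maps $\Gamma^+,\Gamma^-$. Let
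$$\mathcal D_i:=\mathcal C_i\cup\{N_G^\sigma(u,C):u\in V_i,\ C\in\mathcal C_i,\ \sigma\in\{+,-\}\},$$
so $|\mathcal D_i|\leq n^4$. Call a non-empty set $W\subseteq V_i$ \emph{typical} if
$$|D\cap W|/|W|\geq|D|/m-\xi/2\quad\text{for all }D\in\mathcal D_i.$$

A typical set $W$ meets every target and satisfies $\delta(G[W])\geq(1+\eta/2)|W|$. Moreover, $G[W]$ is $(\xi/2,\ell)$-connected. To see this, fix $u,v\in W$ and signs $\sigma_1,\dots,\sigma_{\ell+1}$. Put $C_\ell:=N^{-\sigma_{\ell+1}}_G(v,V_i)$ and $C_{j-1}:=\Gamma^{\sigma_j}(C_j)$ for $j\in[\ell]$. Lemma~\ref{lem:grow} gives $C_0=V_i$. Starting from $u_0=u$, we can therefore choose each $u_j\in N^{\sigma_j}_G(u_{j-1},C_j)\cap W$ in at least $\xi|W|/2$ ways.

Thus Lemmas~\ref{lem:matrix} and~\ref{lem:walk}, with $\xi/2$ and $\eta/2$ in place of $\xi$ and $\eta$, apply to $G[W]$ whenever $W$ is typical and $|W|\geq\gamma m$. This includes the case $W=V_i$.

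\smallskip
\noindent\textbf{Step 3: Choosing the absorbers.}
Fix $i\in[t]$ and let $F$ be the set of vertices in the early pieces of $U_i$. We claim that $F$ contains at least $|F|/(24s)$ objects of one of the following kinds:
\begin{itemize}
\item[(A1)] good sinks of $T$ of degree at most $2$;
\item[(A2)] good sources of $T$ of degree at most $2$;
\item[(A3)] pairwise disjoint directed paths, each on $s$ good vertices of degree $2$ in $T$.
\end{itemize}
Let $Z\subseteq F$ consist of the bad vertices and the vertices as in (A1) or (A2). If $|Z|\geq|F|/(8s)$, then we are done, as $2\beta n\leq|F|/(24s)$. Otherwise, obtain $Z'$ from $Z$ by adding the vertices of degree at least $3$ in the forest $T[F]$. Every vertex of degree at most $1$ in $T[F]$ lies in $Z$, so $|Z'|\leq2|Z|\leq|F|/(4s)$. The vertices of $F\setminus Z'$ are good and have indegree and outdegree $1$ in $T$. They form directed paths, and replacing each such path by an edge gives a forest on $Z'$. So there are at most $|Z'|$ of these paths. Together they contain at least $(|F|-|Z'|)/s-|Z'|\geq|F|/(2s)$ paths as in (A3). This proves the claim.

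Fix one such family. In case (A3), the \emph{absorbers} of $U_i$ are its paths. In the other cases, an absorber is the subtree formed by a chosen sink or source and its neighbors. Each absorber lies in one early piece, at depth at least $L-1$.

For a target $B$ in $V_i$, put $B_0:=B$. For $0\leq j<\ell$, let $B_{j+1}$ be $\Gamma^-(\Gamma^+(B_j))$ in case (A1), $\Gamma^+(\Gamma^-(B_j))$ in case (A2), and $V_i$ in case (A3). By Lemma~\ref{lem:grow}, we always have $B_\ell=V_i$. Given $v\in B_{j+1}$, we say that a homomorphism $f$ from an absorber $Q$ to $G[V_i]$ is a \emph{$(v,B_j)$-switch} if the following holds.
\begin{itemize}
\item In case (A1), the sink is mapped into $B_j$ and its neighbors are mapped into $N_G^-(v)$.
\item In case (A2), the source is mapped into $B_j$ and its neighbors are mapped into $N_G^+(v)$.
\item In case (A3), the image $v_1v_2\dots v_s$ satisfies $v_1v,\ vv_2,\ v_{s-2}v_s\in E(G)$ and $v_{s-1}\in B_j$.
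\end{itemize}
Suppose that a partial embedding of $T$ restricts to a $(v,B_j)$-switch on $Q$, and that $v$ is unused. Then we can alter the embedding so that it uses $v$ and releases a vertex of $B_j$. In the first two cases we move the sink or source to $v$. In the third we re-embed $Q$ as $v_1vv_2\dots v_{s-2}v_s$, which keeps its ends fixed. No vertex of another absorber is moved.

We claim that for all $Q$, $B$, $j$ and $v$ as above,
\begin{equation}\label{eq:count}
\text{at least $\lambda^3m^{|Q|}$ homomorphisms from $Q$ to $G[V_i]$ are $(v,B_j)$-switches.}
\end{equation}
In case (A1), let $p(u)$ be the number of common in-neighbors of $u$ and $v$ in $V_i$. The definition of $B_{j+1}$ gives $\sum_{u\in B_j}p(u)\geq\xi^2m^2$, and so $\sum_{u\in B_j}p(u)^2\geq\xi^4m^3$. These two sums count the switches when $|Q|=2$ and $|Q|=3$, respectively. Case (A2) is symmetric.

In case (A3), Lemma~\ref{lem:matrix} gives at least $\lambda\eta m^2/2$ choices for the edge $v_1v_2$. There are at least $\rho m$ choices for $v_{s-1}$, and then at least $\lambda\eta m^2/2$ choices for the edge $v_{s-2}v_s$. Finally, there are at least $(\xi m/2)^\ell$ directed walks of length $\ell+1=s-4$ from $v_2$ to $v_{s-2}$. The product of these numbers is at least $\lambda^3m^s$, which proves \eqref{eq:count}.

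\smallskip
\noindent\textbf{Step 4: The embedding procedure.}
We build an embedding $f$ with $f(x)\in\Lambda(x)$ for all $x$, taking the pieces in order. The target of the root $r$ is $\Lambda(r)$. The target of a child $y\in N_T^\sigma(x)$ of an embedded vertex $x$ is $N_G^\sigma(f(x),\Lambda(y))$. By (i) and (ii), these sets are indeed targets. Suppose that the next piece $K$ lies in $U_i$, and let $W$ be the set of unused vertices of $V_i$.

\emph{Case 1: $K$ is not late.} Here $|W|\geq\gamma m$. If $W$ is not typical, the procedure fails. Otherwise, map the top of $K$ to a vertex of $W$ in its target, and extend this to a random embedding of $K$ into $G[W]$ by Lemma~\ref{lem:walk}. If $K$ is the last early piece in $U_i$, then the procedure also fails unless the following now holds:
\begin{itemize}
\item[($*$)] for every target $B$ in $V_i$, every $0\leq j<\ell$ and every $v\in B_{j+1}$, the map $f$ is a $(v,B_j)$-switch on at least $\kappa m$ absorbers of $U_i$.
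\end{itemize}

\emph{Case 2: $K$ is late.} Embed the vertices of $K$ one at a time, parents first. Let $y$ be the next vertex and let $B$ be its target. Since $|U_i|\leq|V_i|$, there is an unused vertex $u_\ell\in V_i=B_\ell$. For $j=\ell-1,\dots,0$ in turn, choose an absorber that has not been altered and on which $f$ is a $(u_{j+1},B_j)$-switch. Alter it so that it uses $u_{j+1}$ and releases some $u_j\in B_j$. Finally, put $f(y):=u_0\in B$.

In total, at most $\ell\gamma m<\kappa m$ absorbers of $U_i$ are altered, so ($*$) guarantees that a suitable one always exists. A vertex that is moved has all its neighbors in its own absorber, so the rest of the procedure is unaffected. Hence the procedure embeds $T$ unless it fails in Case~1.

\smallskip
\noindent\textbf{Step 5: Bounding the probability of failure.}
We apply Azuma's inequality twice, using that $\sum_K|K|^2\leq n^{4/3}$, where the sum is over all pieces.

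First fix $i\in[t]$ and $D\in\mathcal D_i$. We follow the quantity $Y:=|D\cap W|/|W|$, where $W$ is the set of unused vertices of $V_i$, until the procedure fails or reaches a late piece in $U_i$. Initially $Y=|D|/m$. Embedding a piece $K$ of $U_i$ changes $Y$ by
$$\frac{|K|Y-|f(K)\cap D|}{|W|-|K|},$$
which is at most $2|K|/(\gamma m)$ in absolute value. If $K$ has $b$ bad vertices, then by Lemma~\ref{lem:walk}(i) the conditional expectation of this change is at most $2(\eps|K|+b)/(\gamma m)$ in absolute value. These last bounds sum to at most $2(\eps m+2\beta n)/(\gamma m)\leq\xi/4$. So the probability that $Y$ ever falls below $|D|/m-\xi/2$ is at most $e^{-\sqrt n}$.

Next fix $i$, $B$, $j$ and $v$ as in ($*$). When an early piece of $U_i$ is about to be embedded, fewer than $\mu m$ vertices of $V_i$ have been used. So for each absorber $Q$ in this piece, \eqref{eq:count} gives at least $(\lambda^3-s\mu)m^{|Q|}$ homomorphisms from $Q$ to $G[W]$ that are $(v,B_j)$-switches. By Lemma~\ref{lem:walk}(ii), the conditional probability that $f|_Q$ is one of them is at least $\lambda^s(\lambda^3-s\mu)-\eps\geq\lambda^{s+4}$. Count an absorber as successful if this happens, or if the procedure fails before the absorber is reached. The conditional probabilities of success sum to at least $\lambda^{s+4}\mu m/(24s)\geq2\kappa m$, and a piece $K$ contains at most $|K|$ absorbers. So fewer than $\kappa m$ absorbers are successful with probability at most $e^{-\sqrt n}$.

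The procedure can fail only if one of these at most $n^5$ unlikely events occurs. It therefore succeeds with positive probability, and $G$ contains $T$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}, for each fixed $\Delta\geq3$ the minimum degree threshold for containing all spanning oriented trees of maximum degree at most $\Delta$ is $(10/9+o(1))n$. It is natural to ask whether the error term can be made constant.

\begin{problem}
Given $\Delta\geq3$, is there a constant $C$ such that every $n$-vertex digraph $G$ with $\delta(G)\geq10n/9+C$ contains every $n$-vertex oriented tree $T$ with $\Delta(T)\leq\Delta$?
\end{problem}

Under a semi-degree condition one can embed trees of maximum degree $cn/\log n$~\cite{KM}. In contrast, the next example shows that the exponent $c$ in Theorem~\ref{thm:main} cannot exceed $1/2$ when $\eta<2/9$.

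\begin{proposition}\label{prop:sqrt}
For all large $n$ there are an $n$-vertex digraph $G$ with $\delta(G)\geq4n/3-O(\sqrt n)$ and an $n$-vertex oriented tree $T$ with $\Delta(T)\leq\lceil\sqrt n\rceil$ such that $G$ does not contain $T$.
\end{proposition}

\begin{proof}
Let $q:=\lceil\sqrt n\rceil$. Let $T$ have a root with $q$ out-neighbors. Every other vertex is a leaf that sends an edge to one of these $q$ vertices, and the leaves are shared as evenly as possible. Then all but $q+1$ vertices of $T$ are leaves, and each leaf has a common out-neighbor with the root.

Partition $V(G)$ into sets $A_1,A_2,A_3,B_1,B_2,B_3$, where $|B_i|=q+2$ and the sizes of the $A_i$ are as equal as possible. Include all edges from $A_i$ to $A_j$ for $i\neq j$, all edges from $A_i$ to $B_j$ for all $i,j$, and all edges from $B_i$ to $A_i$ for all $i$. Then $\delta(G)\geq4n/3-O(\sqrt n)$. No vertex of $A_i$ has a common out-neighbor with a vertex of $B_i$. So no vertex of $G$ can be the image of the root.
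\end{proof}

\begin{problem}
Does Theorem~\ref{thm:main} hold for all trees $T$ with $\Delta(T)\leq c\sqrt n$? What minimum degree forces all spanning oriented trees with $\Delta(T)\leq cn/\log n$?
\end{problem}

Finally, we do not know how many vertices have to be left uncovered in Theorem~\ref{thm:almost}.

\begin{problem}
Can $(1-\eta)n$ be replaced by $n-C$ in Theorem~\ref{thm:almost}, where $C$ depends only on $\eta$ and $\Delta$?
\end{problem}

\section{Appendix: Proof of Theorem~\ref{thm:almost}}

When $T$ is not spanning, we can arrange that the edges between different parts of $T$ are far apart, and then no bridges are needed. This uses the following variant of Lemma~\ref{lem:levels}. The distance between two edges is the least distance between an end of one and an end of the other.

\begin{lemma}\label{lem:levels2}
Let $0<1/n\ll\beta,1/\Delta,1/h$, and let $T$ be an oriented tree on at most $n$ vertices with $\Delta(T)\leq\Delta$. Then there is a function $\Phi:V(T)\to\mathbb Z$ such that $\Phi(y)-\Phi(x)\in\{0,1\}$ for all $xy\in E(T)$, any two edges with difference $1$ are at distance more than $h$, and every level has at most $\beta n$ vertices.
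\end{lemma}

\begin{proof}
Give the edges independent uniform labels from $[0,1]$. Select an edge if its label is the smallest among all edges within distance $h$ of it. Give each selected edge an independent uniform difference from $\{0,1\}$, and give all other edges difference $0$.

Each edge is selected with probability at least some $p=p(\Delta,h)>0$. These events are independent for edges at pairwise distance more than $2h+1$. So as the distance between $x$ and $y$ grows, the number of selected edges between them tends to infinity in probability, uniformly in $T$. Hence there is $d=d(\beta,\Delta,h)$ such that $\mathbb P(\Phi(x)=\Phi(y))\leq\beta^2/2$ whenever $x$ and $y$ are at distance at least $d$. At most $d\Delta^dn\leq\beta^2n^2/2$ ordered pairs are closer than this. Thus $\mathbb E\sum_j|\Phi^{-1}(j)|^2\leq\beta^2n^2$, and some outcome is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
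We may assume that $\eta\leq1/9$, that $\Delta\geq2$ and, after attaching a path at a leaf, that $|T|=\lfloor(1-\eta)n\rfloor$. Choose $k$ with $\eta':=1/(k+1)\leq\eta/2$, and choose constants with
$$0<1/n\ll c\ll\beta'\ll\beta\ll1/L\ll\rho\ll\xi\ll\nu\ll\tau\ll\alpha\ll\zeta\ll\eta',1/\Delta.$$
Put $\ell:=\lceil2/\nu\rceil+2$. Let $V_1,\dots,V_t$ be given by Proposition~\ref{prop:DT}. Let $\Phi$ be given by Lemma~\ref{lem:levels2}, applied with $\beta'$ and $h=2\ell$.

Go through the levels in increasing order. For $i=1,\dots,t-1$, add whole levels to $U_i$ until $|U_i|\geq(1-\eta)|V_i|$, and let $U_t$ be the union of the remaining levels. Then $|V_i|/2\leq|U_i|\leq|V_i|$ for all $i\in[t]$. Call an edge of $T$ \emph{crossing} if its ends lie in different parts. Each crossing edge goes from the last level of some $U_i$ to $U_{i+1}$. Any two crossing edges are at distance more than $2\ell$, so there are at most $t\beta'n$ of them.

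Root $T$ arbitrarily. Consider a crossing edge between a vertex $x_0\in U_i$ and its child $y\in N_T^\sigma(x_0)\cap U_{i'}$. Put
$$\Lambda(x_0):=\{u\in V_i:d_G^\sigma(u,V_{i'})\geq(\eta')^2n/2\}.$$
By Proposition~\ref{prop:DT}(ii), we have $|\Lambda(x_0)|\geq(\eta')^2n/2\geq\nu|V_i|$. Let $x_1,\dots,x_\ell$ be the successive ancestors of $x_0$, stopping earlier if the root is reached. They all lie in $U_i$. If $x_j\in N_T^{\sigma_j}(x_{j+1})$, put $\Lambda(x_{j+1}):=\Gamma^{\sigma_j}(\Lambda(x_j))$, where the maps are those of Lemma~\ref{lem:grow} in $G[V_i]$. By that lemma, with $\nu$ in place of $\rho$, each of these sets has at least $\rho n$ vertices, and $\Lambda(x_\ell)=V_i$ if $x_\ell$ exists.

The paths $yx_0x_1\dots$ arising from different crossing edges are disjoint, so these definitions do not conflict. For every vertex $x\in U_j$ whose set has not yet been defined, put $\Lambda(x):=V_j$. Conditions (i) and (ii) of Proposition~\ref{prop:embed} hold by construction and because $\delta^0(G[V_j])\geq(\eta')^2n$. Every special vertex is within distance $\ell$ of a crossing edge, so (iii) holds as $\beta'\ll\beta,1/L,1/\Delta$. Proposition~\ref{prop:embed}, with $\eta'$ in place of $\eta$, now shows that $G$ contains $T$.
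\end{proof}

\end{document}
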